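\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathrm{Cat}}

\title[Coefficients of Catalan States: Sliding and Capping]{Coefficients of Catalan States of Lattice Crossing: \\ Short Proofs by Sliding and Capping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Removable Arc Theorem and the Vertical Factorization Theorem of M.K.~Dabkowski and C.~Wu express the coefficient $C(A)$ of a Catalan state of the lattice crossing $L(m,n)$ through coefficients of simpler states. We derive both theorems, in full generality, directly from the Kauffman bracket relations. For the first, we slide the ends of one strand of $L(m,n)$ along the boundary. For the second, we cap off neighboring strands and obtain a triangular system of linear relations. Neither plucking polynomials nor $\Theta_{A}$-state expansions are needed.
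\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The lattice crossing $L(m,n)$, in which $n$ parallel strands pass over $m$ others, is the local model for a product of curves in a Kauffman bracket skein algebra. M.K.~Dabkowski, C.~Li and J.H.~Przytycki \cite{DLP} asked for its coefficients $C(A)$ in the basis of Catalan states. States without returns on one side were treated in \cite{DP} by means of the plucking polynomial of a rooted tree, and the $\Theta_{A}$-state expansion of \cite{DW1} reduces every state to that case. Building on this work, Dabkowski and Wu \cite{DW2} proved two structural results. By the \emph{Removable Arc Theorem}, deleting a suitable arc of $C$ changes $C(A)$ by an explicit power of $A$. By the \emph{Vertical Factorization Theorem}, a suitable family $\Lambda$ of arcs can be replaced by parallel arcs at the cost of a factor that depends on $\Lambda$ alone. The proofs in \cite{DW2}, which are the only ones known to us, combine the results of \cite{DP} and \cite{DW1} with a factorization of plucking polynomials, a detailed study of the top degree of $C(A)$, and a refined $\Theta_{A}$-state expansion built by several nested inductions.

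We prove both theorems without any of these tools. For the first, we drag the ends of one horizontal strand to the ends of the removable arc. Every step contributes $A^{\pm 1}$, and afterwards the strand and the arc can be erased together. For the second, we cap off two neighboring strands and read off linear relations among coefficients. They determine $C(A)$ from the coefficient of the state with parallel arcs, and they do not involve the arcs outside $\Lambda$. The two identities rely only on the basic properties of the Kauffman bracket. As in \cite{DW2}, their consequences for realizability are obtained from Theorem~\ref{thm:nonzero}, which we quote and use for nothing else.

Several ingredients have appeared before. Lemma~\ref{lem:slide} is the familiar computation by which a Jones--Wenzl projector absorbs a crossing (see \cite{KL}). Pulling a return through the lattice is the idea behind the row-by-row expansions of \cite{DP} and \cite{DW1}. The induction in Lemma~\ref{lem:cap} is modeled on the way in which the components of a solution of the quantum Knizhnik--Zamolodchikov equation are recovered from the fully nested one; see P.~Di Francesco and P.~Zinn-Justin \cite{DFZJ}, and J.~de Gier and P.~Pyatov \cite{dGP}.

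Section~\ref{s:pre} fixes conventions. The Removable Arc Theorem (Theorem~\ref{thm:removable}) is proved in Section~\ref{s:removable}, and the Vertical Factorization Theorem (Theorem~\ref{thm:factor}) in Section~\ref{s:factor}.

\section{Preliminaries}
\label{s:pre}

Mark an even number of points on the boundary of a disk. By a \emph{diagram} we mean a tangle diagram in the disk with these points as its ends. A \emph{crossingless connection} is a diagram without crossings and closed components; we identify it with the set of pairs of points that it joins. The Kauffman bracket relations are
\begin{equation*}
D = A \, D_{+} + A^{-1} D_{-} \quad \text{and} \quad D \sqcup \bigcirc = -z \, D, \qquad \text{where} \ z = A^{2}+A^{-2}.
\end{equation*}
Here $D_{+}$ and $D_{-}$ are the positive and negative smoothings of one crossing of $D$. When the over-strand runs from north to south, the positive smoothing joins north to east and south to west. Modulo these relations, diagrams span a free $\mathbb{Z}[A^{\pm 1}]$-module whose basis is the set of crossingless connections, and the second and third Reidemeister moves preserve the class of a diagram (see \cite{Kau,Prz}). We write $\langle D,C \rangle$ for the coefficient of a crossingless connection $C$ in the class of $D$.

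The \emph{lattice crossing} $L(m,n)$ is the diagram in a rectangle formed by $n$ vertical strands passing over $m$ horizontal ones. The $i$-th vertical strand from the left joins $x_{i}$ on the top side to $x'_{i}$ on the bottom side. The $j$-th horizontal strand from the top joins $y_{j}$ on the left side to $y'_{j}$ on the right side. Crossingless connections of these points are the \emph{Catalan states}. They form the set $\Cat(m,n)$, and we put
\begin{equation*}
C(A) = \langle L(m,n),C \rangle.
\end{equation*}
A Catalan state is \emph{realizable} if it can be obtained by smoothing all crossings of $L(m,n)$ and discarding the closed components.

\begin{theorem}[\cite{DW1}, Theorem~3.13]
\label{thm:nonzero}
For $C \in \Cat(m,n)$, realizability is equivalent to $C(A) \neq 0$.
\end{theorem}

Following \cite{DW2}, we continue the labels of the left and right sides around the corners:
\begin{equation*}
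x_{i} = y_{1-i} = y'_{i-n} \quad \text{and} \quad x'_{i} = y_{m+i} = y'_{m+n+1-i} \qquad (1 \leq i \leq n).
\end{equation*}
Thus the index of $y_{j}$ increases counterclockwise and that of $y'_{j}$ increases clockwise. A \emph{return} is an arc with both ends on the same side. An arc with ends $y_{j},y_{j+1}$ or $y'_{j},y'_{j+1}$ will be called a \emph{short arc of level $j$}. A short top return has two levels, both negative, and a short bottom return has two levels, both greater than $m$. The conditions below do not depend on which of the two is used.

\section{Removable Arc Theorem}
\label{s:removable}

Let $C \in \Cat(m,n)$ with $m \geq 1$. An arc $c$ of $C$ is \emph{proper} unless it is a left return, a right return, or joins the top side to the bottom side. The ends of a proper arc can be written as $y_{a}$ and $y'_{b}$, where $y_{a}$ is taken to be the left end if $c$ is a return. The arc cuts the rectangle into an upper region $A_{1}$, adjacent to the part of the boundary that runs clockwise from $y_{a}$ to $y'_{b}$, and a lower region $A_{2}$.

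Write $C-c$ for $C$ with $c$ and its ends erased. We turn $C-c$ into a state $C \smallsetminus c \in \Cat(m-1,n)$ by shifting the remaining marked points along the boundary, preserving their cyclic order. In doing so we hold the bottom side fixed if $c$ has no end on it, and the top side otherwise.

\begin{definition}[\cite{DW2}, Definition~4.1]
\label{def:removable}
A proper arc $c$ is \emph{removable} if, for some integer $0 \leq j_{0} \leq m-1$, every short arc of $C$ other than $c$ lies in $A_{1}$ when its level is at most $j_{0}$, and in $A_{2}$ when its level exceeds $j_{0}$.
\end{definition}

\begin{theorem}[Removable Arc Theorem; \cite{DW2}, Theorem~4.3]
\label{thm:removable}
Suppose that $C \in \Cat(m,n)$ has a removable arc $c$ with ends $y_{a}$ and $y'_{b}$ as above, and put $C' = C \smallsetminus c$. Then
\begin{equation*}
C(A) = A^{b-a} \, C'(A).
\end{equation*}
Consequently, either both of $C$ and $C'$ are realizable or neither is.
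\end{theorem}

The proof uses two lemmas about arbitrary diagrams. Let $p$ and $q$ be neighboring marked points. To \emph{slide} the end of a strand from $p$ to $q$ means to add one crossing next to the boundary, so that the strand that ended at $p$ passes under the strand that ended at $q$ and the two ends change places.

\begin{lemma}
\label{lem:slide}
Let $D'$ be obtained from a diagram $D$ by sliding an end from $p$ to $q$, and let $C$ be a crossingless connection that does not join $p$ to $q$. Then $\langle D',C \rangle = A^{\varepsilon} \langle D,C \rangle$, where $\varepsilon = 1$ for a counterclockwise slide and $\varepsilon = -1$ for a clockwise one.
\end{lemma}

\begin{proof}
For a counterclockwise slide, turn the picture so that $p$ lies to the north and $q$ to the west of the new crossing. The over-strand is then vertical. The positive smoothing restores $D$, while the negative one joins $p$ to $q$ and so contributes nothing to the coefficient of $C$. For a clockwise slide the two smoothings exchange roles.
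\end{proof}

\begin{lemma}
\label{lem:erase}
Let $h$ be a strand of a diagram $D$ that does not cross itself and is the under-strand at all of its crossings. If a crossingless connection $C$ has an arc $c$ with the same ends as $h$, then
\begin{equation*}
\langle D,C \rangle = \langle D-h,C-c \rangle.
\end{equation*}
\end{lemma}

\begin{proof}
Smoothing the crossings that are not on $h$ expands both sides in the same way, so we may assume that $D-h$ has no crossings. Since $h$ lies underneath, an isotopy of $D-h$ changes $D$ only by second Reidemeister moves. We may therefore move the closed components off $h$ and delete them, each giving a factor $-z$ on both sides. We may also arrange that an arc of $D-h$ crosses $h$ once if it separates the ends of $h$, and misses $h$ otherwise.

If no arc crosses $h$, then $D$ is a crossingless connection, and $D = C$ exactly when $D-h = C-c$. If some arc crosses $h$, then $D-h \neq C-c$ and the right-hand side is $0$. In this case follow $h$ from one end to its first crossing. Either smoothing leads onto an arc of $D-h$ that has no further crossings, and hence to an end of that arc. So no smoothing of $D$ joins the two ends of $h$, and the left-hand side is $0$ too.
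\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removable}]
Put $k = j_{0}+1$ and let $h$ be the horizontal strand of $L(m,n)$ from $y_{k}$ to $y'_{k}$. Let $Y$ consist of the points $y_{j}$ with $j$ between $k$ and $a$, and $Y'$ of the points $y'_{j}$ with $j$ between $k$ and $b$, bounds included. These sets are disjoint: they both reach the top (or the bottom) side only when $c$ is a return on that side, and then $Y$ stops at the left end of $c$ and $Y'$ at its right end.

No arc of $C$ joins two points $y_{j},y_{j+1}$ of $Y$. Indeed, such an arc differs from $c$, as $y'_{b} \notin Y$. If $a \leq j < k$, it lies in $A_{2}$ although $j \leq j_{0}$. If $k \leq j < a$, it lies in $A_{1}$ although $j > j_{0}$. Both possibilities contradict Definition~\ref{def:removable}. For the same reason no arc joins two points $y'_{j},y'_{j+1}$ of $Y'$.

Slide the left end of $h$ step by step through $Y$ to $y_{a}$, and its right end through $Y'$ to $y'_{b}$. Call the resulting diagram $D$. Lemma~\ref{lem:slide} applies at every step, and Lemma~\ref{lem:erase} applies to the strand $h$ of $D$. Hence
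\begin{equation*}
A^{a-k} \, A^{k-b} \, C(A) = \langle D,C \rangle = \langle D-h,C-c \rangle.
\end{equation*}
The diagram $D-h$ is $L(m-1,n)$ with some of its ends shifted along the boundary. If $c$ has no end on the bottom side, then no bottom end has moved. Otherwise $c$, being proper, has no end on the top side, and no top end has moved. So the shift that turns $C-c$ into $C'$ turns $D-h$ into $L(m-1,n)$, and $\langle D-h,C-c \rangle = C'(A)$. This proves the formula. The last assertion follows from it by Theorem~\ref{thm:nonzero}.
\end{proof}

\section{Vertical Factorization Theorem}
\label{s:factor}

A \emph{local family} of $C \in \Cat(m,n)$ is a set $\Lambda$ of $\lambda \geq 1$ arcs of $C$ whose ends are $2\lambda$ consecutive marked points. Two Catalan states are associated with it. The state $C_{\Lambda} \in \Cat(m,n)$ has $\lambda$ parallel (nested) arcs on these points and agrees with $C$ elsewhere. The state $C_{T(\Lambda)} \in \Cat(\lambda,2\lambda)$ consists of a copy of $\Lambda$ on the $2\lambda$ top points together with the set $K_{0}$ of the $2\lambda$ arcs that join the bottom points to the left and right points. (The symbol $T(\Lambda)$ stands in \cite{DW2} for the tree dual to $\Lambda$, which we will not need.)

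\begin{definition}[\cite{DW2}, Definition~5.1]
\label{def:factor}
A local family $\Lambda$ \emph{vertically factorizes} $C$ if
\begin{enumerate}
\item[i)] its ends avoid the right side or avoid the left side, so that they are $y_{s+1},\ldots,y_{s+2\lambda}$ or $y'_{s+1},\ldots,y'_{s+2\lambda}$ for some integer $s$, and
\item[ii)] for some integers $0 \leq j_{1} \leq j_{2} \leq m$, the level $j$ of each short arc in $\Lambda$ satisfies $j_{1} \leq j \leq j_{2}$, and no other short arc of $C$ has a level $j$ with $j_{1} < j < j_{2}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Vertical Factorization Theorem; \cite{DW2}, Theorem~5.2]
\label{thm:factor}
If $\Lambda$ vertically factorizes $C$, then
\begin{equation*}
C(A) = C_{T(\Lambda)}(A) \cdot C_{\Lambda}(A).
\end{equation*}
Moreover, either both of $C$ and $C_{\Lambda}$ are realizable or neither is.
\end{theorem}

We deduce the theorem from one lemma, again about arbitrary diagrams. A \emph{pattern} is a noncrossing partition of $\{1,\ldots,2\lambda\}$ into pairs. The smaller number in a pair is its \emph{opener} and the larger is its \emph{closer}. The nested pattern $N$ is the one with openers $1,\ldots,\lambda$. For a pattern $P$, let $d(P) \geq 0$ be the sum of its openers minus $1+\cdots+\lambda$, and let
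\begin{equation*}
G(P) = \{ i \mid P \ \text{has a closer} \leq i \ \text{and an opener} > i \}.
\end{equation*}

Let $D$ be a diagram and let $p_{1},\ldots,p_{2\lambda}$ be consecutive marked points, listed in either direction. If $K$ is a crossingless connection of the other marked points, then drawing a pattern $P$ on $p_{1},\ldots,p_{2\lambda}$ gives a crossingless connection $P \cup K$. Let $D_{i}$ be the diagram obtained by \emph{capping} $D$ at $i$, that is, by joining $p_{i}$ to $p_{i+1}$ along the boundary and pushing the new arc into the disk. Capping respects the Kauffman bracket relations.

\begin{lemma}
\label{lem:cap}
For each pattern $P$ there is a monic polynomial $w_{P} \in \mathbb{Z}[z]$ of degree $d(P)$, depending only on $P$, with the following property. Whenever $D$, $p_{1},\ldots,p_{2\lambda}$ and $K$ satisfy
\begin{equation}
\label{eqn:vanish}
\langle D_{i},B \rangle = 0 \quad \text{for all} \ i \in G(P) \ \text{and all crossingless connections} \ B \supseteq K,
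\end{equation}
we have $\langle D,P \cup K \rangle = w_{P} \, \langle D,N \cup K \rangle$.
\end{lemma}

\begin{proof}
We use induction on $d(P)$, starting with $w_{N} = 1$. If $P \neq N$, let $i$ be the first closer that is immediately followed by an opener. Then $i \in G(P)$, and $P$ contains pairs $\{u,i\}$ and $\{i+1,v\}$ with $u < i$ and $i+1 < v$. Capping $P \cup K$ at $i$ merges them into $\{u,v\}$ and yields a crossingless connection $B \supseteq K$.

We list all crossingless connections $X$ that yield $B$ when capped at $i$. If $X$ contains $\{i,i+1\}$, then capping also creates a circle, and $X = P_{0} \cup K$, where $P_{0}$ is $P$ with $\{u,i\},\{i+1,v\}$ replaced by $\{u,v\},\{i,i+1\}$. Otherwise $X$ arises from $B$ by deleting one arc and joining its two ends to $i$ and $i+1$. If the deleted arc is $\{u,v\}$, then $X = P \cup K$. If it is another arc, then $\{u,v\}$ belongs to $X$, so the deleted arc is a pair $\{r,t\}$ of $P$ with $u < r < t < v$. As neither $P$ nor $X$ has crossings, either
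\begin{enumerate}
\item[a)] $t < i$, and the new pairs are $\{t,i\}$ and $\{r,i+1\}$, or
\item[b)] $r > i+1$, and the new pairs are $\{i,t\}$ and $\{i+1,r\}$.
\end{enumerate}
Let $P_{1},\ldots,P_{e}$, where $e \geq 0$, be the patterns that arise in a) and b). This list depends only on $P$. Capping the expansion $D = \sum_{X} \langle D,X \rangle X$ and taking the coefficient of $B$, we obtain from \eqref{eqn:vanish}
\begin{equation}
\label{eqn:relation}
0 = \langle D_{i},B \rangle = \langle D,P \cup K \rangle - z \, \langle D,P_{0} \cup K \rangle + \sum_{l=1}^{e} \langle D,P_{l} \cup K \rangle.
\end{equation}

The set of openers of each $P_{l}$ is obtained from that of $P$ by decreasing one element: $i+1$ becomes $i$ in $P_{0}$, $i+1$ becomes $t$ in case a), and $r$ becomes $i$ in case b). Hence $d(P_{0}) = d(P)-1$, and $d(P_{l}) \leq d(P)-2$ for $l \geq 1$. For any $j$, decreasing an opener raises neither the number of closers $\leq j$ nor the number of openers $> j$, so $G(P_{l}) \subseteq G(P)$. The induction hypothesis thus applies to $P_{0},\ldots,P_{e}$, and \eqref{eqn:relation} shows that
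\begin{equation}
\label{eqn:recursion}
w_{P} = z \, w_{P_{0}} - \sum_{l=1}^{e} w_{P_{l}}
\end{equation}
has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Suppose that a lattice crossing is capped at two neighboring points of one side. The two strands joined by the cap lie entirely above, or entirely below, the strands they cross, so second Reidemeister moves retract them to a short return on the opposite side. Therefore:
\begin{itemize}
\item[$(*)$] a crossingless connection has coefficient $0$ in the capped diagram unless it joins the two points opposite the cap.
\end{itemize}

Let the ends of $\Lambda$ be $p_{i} = y_{s+i}$, $1 \leq i \leq 2\lambda$; in the other case of Definition~\ref{def:factor}(i), interchange $y$ and $y'$ in this paragraph. Let $P$ be the pattern of $\Lambda$ and $K$ the set of remaining arcs, so that $C = P \cup K$ and $C_{\Lambda} = N \cup K$. Take $i \in G(P)$ and put $j = s+i$. The first closer of $P$ is at most $i$ and is paired with its predecessor. The last opener exceeds $i$ and is paired with its successor. So $\Lambda$ has a short arc of level less than $j$ and one of level greater than $j$, and Definition~\ref{def:factor}(ii) gives $0 \leq j_{1} < j < j_{2} \leq m$. It follows that $y_{j}$ and $y_{j+1}$ are ends of horizontal strands. The opposite points $y'_{j}$ and $y'_{j+1}$ are ends of arcs of $K$, and by the same condition they are not joined to each other. Thus $(*)$ gives \eqref{eqn:vanish} for $D = L(m,n)$, and by Lemma~\ref{lem:cap},
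\begin{equation}
\label{eqn:main}
C(A) = w_{P} \cdot C_{\Lambda}(A).
\end{equation}

To identify $w_{P}$, take $D = L(\lambda,2\lambda)$ and number its top points in the direction for which $C_{T(\Lambda)} = P \cup K_{0}$. Since $K_{0}$ joins every bottom point to a left or right point, $(*)$ again gives \eqref{eqn:vanish}, and so
\begin{equation*}
C_{T(\Lambda)}(A) = w_{P} \cdot (N \cup K_{0})(A).
\end{equation*}
The last factor equals $1$. Indeed, for $0 \leq k \leq \lambda$ let $C_{k} \in \Cat(k,2\lambda)$ have $k$ nested returns in the middle of the top side, with all other top, left and right points joined to the bottom side. For $k \geq 1$, the arc $c$ joining $x_{\lambda} = y_{1-\lambda}$ to $x_{\lambda+1} = y'_{1-\lambda}$ is removable with $j_{0} = 0$, because the other short arcs have level $k$. As $C_{k} \smallsetminus c = C_{k-1}$, Theorem~\ref{thm:removable} gives $C_{k}(A) = C_{k-1}(A)$. Now $C_{\lambda} = N \cup K_{0}$, while $C_{0} = L(0,2\lambda)$ has coefficient $1$.

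Hence $w_{P} = C_{T(\Lambda)}(A)$, and \eqref{eqn:main} is the asserted formula. Being monic in $z$, the factor $w_{P}$ is nonzero, so the statement about realizability follows from Theorem~\ref{thm:nonzero}.
\end{proof}

\begin{example}
\label{ex:weights}
Write openers and closers as left and right parentheses. Since nested patterns have $w = 1$, the recursion \eqref{eqn:recursion} gives
\begin{equation*}
w_{()()} = w_{(()())} = z, \qquad w_{(())()} = w_{()(())} = z \, w_{(()())}-1 = z^{2}-1, \qquad w_{()()()} = z \, w_{(())()} = z^{3}-z.
\end{equation*}
For instance, if three consecutive short arcs form a family $\Lambda$ that vertically factorizes $C$, then
\begin{equation*}
C(A) = (A^{-2}+A^{2})(A^{-4}+1+A^{4}) \, C_{\Lambda}(A).
\end{equation*}
\end{example}

\end{document}
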